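\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gc}{\hat{\mathfrak{g}}_{crit}}
\newcommand{\ZZ}{\mathfrak{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\WW}{\mathcal{W}_{\hbar}}
\newcommand{\OC}{\Omega^{c}(\mathfrak{Z})}
\newcommand{\OI}{\Omega^{1}(\mathfrak{Z})}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\coker}{coker}

\title[A short proof of Fortuna's theorem]{A short proof of Fortuna's
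theorem on W-algebras and chiral differential operators at the critical level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The W-algebras quantize the center $\ZZ$ of the Kac--Moody chiral algebra at
the critical level, and so determine a chiral extension $\OC$ of its K\"ahler
differentials. Fortuna proved that the chiral envelope of $\OC$ is the
two-sided Drinfeld--Sokolov reduction of the vacuum block of the chiral
differential operators on the group. We give a short proof, which needs
neither a presentation of $\OC$ nor the Frenkel--Gaitsgory description of the
vacuum block.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}\label{conv}
Fix a smooth complex curve $X$ and a simple Lie algebra $\g$ of rank $\ell$,
with adjoint group $G$ and Killing form $\kappa_{kill}$. Put
$\kappa_{crit}=-\frac12\kappa_{kill}$, and let $\gc$ be the affine algebra of
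this level. We write $\A_{\pm\hbar}$ for the Kac--Moody chiral algebra of
level $\kappa_{crit}\pm\hbar\kappa_{kill}$ over $\CC[\hbar]$, $\A_{crit}$ for
its reduction modulo $\hbar$, and $\ZZ$ for the center of $\A_{crit}$.

Our reference for chiral algebras is \cite{BD}. Morphisms will be defined
globally, and their properties checked on an affine open set with an \'etale
coordinate. There the sections of a chiral algebra form a vertex algebra,
with translation $\partial$ and products $a_{(n)}b$ satisfying
\begin{equation}\label{comm}
[a_{(m)},b_{(n)}]=\sum_{j\ge0}\binom mj (a_{(j)}b)_{(m+n-j)}.
\end{equation}
The products with $n\geq0$ encode the Lie$^*$ bracket. We use the same
notation for Lie$^*$ algebras and for chiral modules. If $x$ is a section of
a module, $x_{(n)}a$ is defined by skew-symmetry.

The chiral algebras $\A_{crit}$ and $\ZZ$, as well as $\WW$, $\D$, $\B$ below
and their variants, come from graded vertex algebras \cite{FB}. We call these
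their fibers and denote them by $V$, $Z$, $W_\hbar$, $D$, $B$. Thus
$\ZZ=\OO_X\otimes Z$ in a coordinate, and so on. Modules over $\gc$ are
graded, with $\g t^n$ of degree $-n$, and \emph{integrable} means that the
action of $\g[[t]]$ integrates to $G[[t]]$. We put
$\ch M=\sum_n q^n\dim M_n$.

\subsection{}{\scshape The Drinfeld--Sokolov reduction.}
For a module $M$ over an affine algebra, let $\Psi(M)$ be the zeroth
cohomology of the Drinfeld--Sokolov complex $M\otimes\Lambda$, where
$\Lambda$ is the ghost system \cite[Ch.~15]{FB}. The functor $\Psi$ takes
values in graded spaces and commutes with grading shifts and directed unions.
A $\g[[t]]$-invariant vector $v$ gives a cocycle $v\otimes1$, hence a class
$[v]$ of the same degree. Put $\WW=\Psi(\A_\hbar)$. We use three standard
facts.

\begin{itemize}
\item[(A)] $Z$ is a polynomial algebra on elements $\partial^nS_i$
($1\le i\le\ell$, $n\ge0$), with $S_i$ homogeneous of positive degree. The
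algebra $\WW$ is flat over $\CC[\hbar]$, and $z\mapsto[z]$ identifies $\ZZ$
with $\Psi(\A_{crit})=\WW/\hbar\WW$. See \cite{FF}, \cite[Ch.~15]{FB} and
\cite{A2}.

\item[(B)] Let $\pi_\hbar$ be the Heisenberg vertex algebra of a Cartan
subalgebra $\mathfrak h$ with the form $\hbar\kappa_{kill}$. The Miura map
$W_\hbar\to\pi_\hbar$ is a homomorphism of vertex algebras over $\CC[\hbar]$,
and it is injective modulo $\hbar$ \cite[Theorem 5.17]{A3}.

\item[(C)] The Drinfeld--Sokolov complex of an integrable $\gc$-module has
cohomology only in degree $0$. In particular $\Psi$ is exact on such modules
\cite{A1}.
\end{itemize}

\subsection{}\label{ext}{\scshape The chiral extension $\OC$.}
Write $a\mapsto\bar a$ for the projection $\WW\to\ZZ$. Since $\ZZ$ is
commutative, we may set
\[
a_{\{n\}}b=\frac{a_{(n)}b}{2\hbar}\qquad(a,b\in\WW,\ n\ge0).
\]
These operations descend to a Poisson structure on $\ZZ$, which makes $\OI$ a
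Lie$^*$ algebroid. The factor $2$ is the normalization used in
\cite[\S\S1 and 3]{Fo}. For $z\in Z$ and $n\geq 0$ the operator $z_{\{n\}}$
is a derivation of the ring $Z$. We call these derivations
\emph{Hamiltonian}.

A \emph{chiral extension} of $\OI$ is an exact sequence
\[
0\to\ZZ\to E\xrightarrow{\ \pr\ }\OI\to0
\]
of Lie$^*$ algebras and of chiral $\ZZ$-modules, with two compatibilities for
$z\in\ZZ$ and $x\in E$. First, the two meanings of $z_{(n)}x$ agree for
$n\ge0$. Second, \eqref{comm} holds on $E$ for $a=x$, $b=z$, $m\ge0$ and all
$n$.

Pull-back along $d:\ZZ\to\OI$ identifies chiral extensions with first order
quantizations of $\ZZ$ \cite[3.9.10]{BD}. By definition, $\OC$ is the
extension whose pull-back is $\WW/\hbar^2\WW$. It therefore comes with a map
of $\D_X$-modules $d^c:\WW\to\OC$ such that $\pr(d^ca)=d\bar a$ and
\begin{align}
d^c(\hbar a)&=\bar a,\label{Q1}\\
d^c(a_{\{n\}}b)&=(d^ca)_{(n)}d^cb\qquad(n\ge0),\label{Q2}\\
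d^c(a_{(-1)}b)&=\bar a_{(-1)}d^cb+(d^ca)_{(-1)}\bar b.\label{Q3}
\end{align}
Replacing $a$ by $\hbar a$ in \eqref{Q2} and using \eqref{Q1}, we get
\begin{equation}\label{Q4}
z_{(n)}d^cb=z_{\{n\}}\bar b\qquad(z\in\ZZ,\ n\ge0).
\end{equation}

The \emph{chiral envelope} $U=U(\OC)$ is the universal chiral algebra
receiving a Lie$^*$ map from $\OC$ which is a homomorphism of chiral algebras
on $\ZZ$ and a map of chiral $\ZZ$-modules. It is the union of the subsheaves
$U_p$ spanned locally by the products $x^1_{(-1)}\cdots x^k_{(-1)}1$ of
sections of $\OC$ with at most $p$ factors outside $\ZZ$. There is a natural
surjection of commutative algebras
\begin{equation}\label{pbw}
\Sym_{\ZZ}\OI\twoheadrightarrow\gr U.
\end{equation}
This is the elementary half of the PBW theorem \cite[3.9.11]{BD}, and the
only half we need.

\subsection{}\label{mainsec}{\scshape Main Theorem.}
Let $\D_\hbar$ be the chiral algebra of differential operators on $G$ of
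level $\kappa_{crit}+\hbar\kappa_{kill}$ \cite{AG}. It is flat over
$\CC[\hbar]$. Put $\D=\D_\hbar/\hbar\D_\hbar$. We use the following
properties.

\begin{itemize}
\item[(D)] There are embeddings $l:\A_\hbar\to\D_\hbar$ and
$r:\A_{-\hbar}\to\D_\hbar$ with commuting images. They remain embeddings
modulo $\hbar$, and both actions of $\gc$ on $D$ are integrable. For the
action through $l$ we have
$D=\Ind_{\g[[t]]\oplus\CC}^{\gc}\OO(G[[t]])$, graded by loop rotation
\cite{AG}. At $\hbar=0$ we have $l=r\circ\eta$ on $\ZZ$, where $\eta$ is the
diagram automorphism of $\g$ given by $-w_0$ (\cite[Theorem 5.4]{FG1}; see
also \cite[\S2]{FG2}).
\end{itemize}

The center of the completed enveloping algebra splits $D$ into blocks $D^\nu$
indexed by dominant weights \cite[\S2]{FG2}. The block $D^\nu$ has an
increasing filtration whose subquotients are quotients of the Weyl module of
highest weight $\nu$. The \emph{vacuum block} $D^0$ is the fiber of a chiral
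subalgebra $\D^0$ containing the images of $l$ and $r$.

Let $\Psi^2=\Psi\boxtimes\Psi$ denote reduction with respect to $l$ followed
by reduction with respect to $r$, and put
\[
\B_\hbar=\Psi^2(\D_\hbar),\qquad \B=\Psi^2(\D),\qquad \B^0=\Psi^2(\D^0).
\]
For $z\in Z$ the vector $l(z)$ is invariant under both copies of $\g[[t]]$.
Taking its class defines a homomorphism of chiral algebras
$\iota:\ZZ\to\B^0$.

\begin{Theorem}[Fortuna \cite{Fo}]\label{main}
The map $\iota$ extends to an isomorphism of chiral algebras
$U(\OC)\xrightarrow{\sim}\B^0$.
\end{Theorem}

A single operator detects the vacuum block. Let $S\in Z$ be the
Segal--Sugawara vector. The central operator $C=S_{(1)}$ has degree $0$, and
acts as the Casimir element of $\g$ on vectors killed by $t\g[[t]]$. Its
generalized eigenvalue on $D^\nu$ is thus $(\nu,\nu+2\rho)$, which vanishes
only for $\nu=0$. So $C$ is locally nilpotent on $D^0$ and invertible on the
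other blocks. It follows that $B^0$ is the generalized kernel of
$\iota(S)_{(1)}=\Psi^2(C)$ in $B$. Since $\eta(S)=S$, the two actions on $D$
give the same operator $C$.

\subsection{}{\scshape Earlier work.}
The only earlier proof we know is that of \cite{Fo}. It presents $\OC$ as an
iterated quotient of an induced extension, and defines a map to $\B^0$ by
checking the relations at each stage. It then obtains bijectivity from the
theorem of Frenkel and Gaitsgory \cite{FG1} that $\D^0$ is the envelope of
their renormalized chiral algebroid. The proof below does without the
presentation, the renormalized algebroid and that theorem. Beyond the
definitions and generalities recalled above, it uses only (A)--(D).

Several ideas are borrowed. Formula \eqref{deff}, and hence the isomorphism
itself, is Fortuna's, modelled on \cite[\S5]{FG1}. The identities \eqref{Q1}
and \eqref{Q3} for that formula are also verified in \cite{Fo}. The argument
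of \ref{extend} adapts the observation of \cite[3.9]{BD} that the Baer
difference of two chiral extensions is classical. Lowering a filtration by
central elements is the mechanism of Kashiwara's lemma, used at the critical
level in \cite{FG1}, and a comparison of characters is used to describe the
blocks of $D$ in \cite[\S2]{FG2}. Proposition \ref{nondeg} is a weak form of
the known non-degeneracy of the Gelfand--Dickey bracket. We prove it by the
classical Miura factorization, as in \cite{KW}.

\subsection{}{\scshape Structure of the proof.}
Section \ref{reform} reduces Theorem \ref{main} to three statements: a map
$F:\OC\to\B^0$ exists, the Poisson structure on $Z$ is non-degenerate, and
$B^0$ has the expected size. They are proved, independently of one another,
in Sections \ref{mapF}, \ref{poisson} and \ref{character}.

\section{Reduction of the Theorem}\label{reform}

\subsection{}
Here are the three statements.

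\begin{prop}\label{exists}
There is a map $F:\OC\to\B^0$ of Lie$^*$ algebras and chiral $\ZZ$-modules
which extends $\iota$, and such that $F\circ d^c$ comes from a graded map of
fibers $W_\hbar\to B^0$.
\end{prop}

\begin{prop}\label{nondeg}
A form $\omega\in\Omega^1(Z)$ which pairs to zero with every Hamiltonian
derivation is zero.
\end{prop}

\begin{prop}\label{size}
We have $\ch B^0=(\ch Z)^2$, and $\iota:Z\to B^0$ is injective.
\end{prop}

\subsection{}{\scshape Proof of Theorem \ref{main}.}
By the universal property, $F$ extends to a homomorphism $\Phi:U\to\B^0$. Its
bijectivity is a local question, so we choose a coordinate.

Denote the generators $\partial^nS_i$ of $Z$ by $x_\alpha$. Choose
homogeneous lifts $\tilde x_\alpha\in W_\hbar$ and put
$y_\alpha=d^c\tilde x_\alpha$. Consider
\[
P=\Sym_Z\Omega^1(Z)=\CC[x_\alpha,dx_\alpha],\qquad
\deg dx_\alpha=\deg x_\alpha .
\]
Let $\sigma$ be the linear map from $P$ to sections of $U$ which sends a
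monomial to the iterated $(-1)$-product of the corresponding $x_\alpha$ and
$y_\alpha$, in some fixed order. By \eqref{pbw}, the first arrow in
\[
\OO_X\otimes P\xrightarrow{\ \sigma\ }U\xrightarrow{\ \Phi\ }\OO_X\otimes B^0
\]
is surjective. So it is enough to show that the composite is bijective. By
Proposition \ref{exists}, it comes from a graded map $\Phi\sigma:P\to B^0$.
By Proposition \ref{size}, both spaces have character $(\ch Z)^2$. Hence we
need only show that $\Phi\sigma$ is injective.

Let $z\in Z$ and $n\ge0$. The operator $z_{(n)}$ on $U$ kills $1$ and
commutes with each $(x_\alpha)_{(-1)}$. By \eqref{comm} and \eqref{Q4},
\[
[z_{(n)},(y_\alpha)_{(-1)}]=(z_{\{n\}}x_\alpha)_{(-1)}
+\sum_{0\le j<n}\binom nj(z_{\{j\}}x_\alpha)_{(n-1-j)} .
\]
The last sum again consists of non-negative modes of elements of $Z$.
Induction on the length of a monomial therefore shows that
$z_{(n)}U_p\subset U_{p-1}$, and that the induced map
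$\gr_pU\to\gr_{p-1}U$ is given, through \eqref{pbw}, by contraction with the
derivation $z_{\{n\}}$.

Now let $s\in P$ be non-zero, with top component
$s_p\in\Sym^p_Z\Omega^1(Z)$. Extend scalars to the fraction field of $Z$. By
Proposition \ref{nondeg}, the Hamiltonian derivations are linear forms on
$\Omega^1(Z)$ with no common kernel. Their $p$-fold tensor products then have
no common kernel on the $p$-th tensor power, in particular on symmetric
tensors. So there are Hamiltonian derivations
$z^1_{\{n_1\}},\dots,z^p_{\{n_p\}}$ which contract $s_p$ to a non-zero
element $w\in Z$. By the previous paragraph,
$z^1_{(n_1)}\cdots z^p_{(n_p)}\sigma(s)$ is the image of $w$ in $U_0$.
Applying $\Phi$ gives
\[
\iota(z^1)_{(n_1)}\cdots\iota(z^p)_{(n_p)}\,\Phi\sigma(s)=\iota(w).
\]
The right side is non-zero by Proposition \ref{size}. Hence
$\Phi\sigma(s)\ne0$. \qed

\section{Construction of the map $F$}\label{mapF}

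\subsection{}
We first check that we can divide by $\hbar$, that is, that the sequence
\begin{equation}\label{div}
0\to\B_\hbar\xrightarrow{\ \hbar\ }\B_\hbar\to\B
\end{equation}
is exact. Suppose that $0\to M\xrightarrow{\hbar}M\to N$ is exact, where $M$
has level $\kappa_{crit}\pm\hbar\kappa_{kill}$ and $N$ is an integrable
$\gc$-module. Then $M/\hbar M\subset N$ is integrable. By (C), its cohomology
in degree $-1$ vanishes and $\Psi(M/\hbar M)\subset\Psi(N)$. The long exact
sequence now shows that $0\to\Psi(M)\xrightarrow{\hbar}\Psi(M)\to\Psi(N)$ is
exact. Applying this twice, starting from $M=D_\hbar$ and $N=D$, gives
\eqref{div}.

\subsection{}{\scshape The map $f$.}
The automorphism $\eta$ preserves the data defining $\Psi$, so it acts on
$\WW$. The substitution $\hbar\mapsto-\hbar$ gives a $\CC$-linear isomorphism
$e:\WW\to\Psi(\A_{-\hbar})$. Thus $l$ and $r\circ e\circ\eta$ induce
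homomorphisms of chiral algebras
\[
L,R:\WW\to\B_\hbar,\qquad L(\hbar a)=\hbar La,\quad R(\hbar a)=-\hbar Ra .
\]
Their images commute, because $l$ and $r$ commute and the two reductions use
separate ghosts. By (A) and (D), $La$ and $Ra$ have the same image
$\iota(\bar a)$ in $\B$. So \eqref{div} allows us to define
\begin{equation}\label{deff}
f(a)=\text{the image in $\B$ of }\ \frac{La-Ra}{2\hbar}.
\end{equation}
This is a map of $\D_X$-modules, and it comes from a graded map of fibers.

In $\B_\hbar$ we have, for $n\geq0$,
\begin{align*}
(L-R)(\hbar a)&=\hbar\,(La+Ra),\\
(La-Ra)_{(n)}(Lb-Rb)&=(L+R)(a_{(n)}b)=2\hbar\,(L-R)(a_{\{n\}}b),\\
(L-R)(a_{(-1)}b)&=(La)_{(-1)}(Lb-Rb)+(La-Ra)_{(-1)}Rb .
\end{align*}
Divide these by $2\hbar$, $4\hbar^2$ and $2\hbar$ respectively. We find that
\eqref{Q1}--\eqref{Q3}, and hence \eqref{Q4}, hold with $f$ in place of $d^c$
and with $\ZZ$ mapped to $\B$ by $\iota$. In particular
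$\iota(S)_{(1)}f(a)\in\iota(Z)$ for $a\in W_\hbar$, so $f(a)$ is killed by
the square of $\iota(S)_{(1)}$. By \ref{mainsec}, $f$ takes values in $\B^0$.

\subsection{}\label{extend}{\scshape Proof of Proposition \ref{exists}.}
The maps $d^c$ and $f$ satisfy the same identities, so their Baer difference
is an ordinary derivation. To make this precise, form the chiral $\ZZ$-module
\[
\M=(\OC\oplus\B^0)\big/\{(z,\iota z):z\in\ZZ\},\qquad
0\to\B^0\to\M\to\OI\to0 .
\]
Let $\M'\subset\M$ consist of the $m$ with $z_{(n)}m=0$ for all $z\in\ZZ$ and
$n\ge0$. Since $\ZZ$ is commutative, this is a chiral submodule. The action
on it is central, that is, it is an ordinary module structure
$zm=z_{(-1)}m=m_{(-1)}z$ compatible with $\partial$.

Consider the map $\WW\to\M$ given by $a\mapsto(d^ca,f(a))$. By \eqref{Q1} it
factors through a map $\delta:\ZZ\to\M$. By \eqref{Q4} the map $\delta$ lands
in $\M'$, and by \eqref{Q3} it is a derivation. Hence $\delta=\theta\circ d$
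for a unique $\ZZ$-linear map $\theta:\OI\to\M'$. This map is $\D_X$-linear
because $\delta$ is, so it is a map of chiral modules. It splits $\M\to\OI$,
since it does so on the generators $dz$.

For $x\in\OC$, define $F(x)$ as the unique section of $\B^0$ such that
\[
\theta(\pr x)=(x,F(x))\quad\text{in }\M .
\]
Then $F$ is a map of chiral $\ZZ$-modules, $F|_{\ZZ}=\iota$ and
$F\circ d^c=f$.

It remains to see that $F$ preserves the bracket. Call a pair $(x,y)$ of
sections of $\OC$ \emph{good} if $F(x_{(m)}y)=F(x)_{(m)}F(y)$ for all
$m\ge0$. This relation is symmetric, by skew-symmetry. The pairs $(z,x)$ with
$z\in\ZZ$ are good because $F$ is a map of modules. The pairs $(d^ca,d^cb)$
are good by \eqref{Q2}. If $(x,y)$ is good then so is $(x,z_{(-1)}y)$,
because the identity
\[
x_{(m)}z_{(-1)}y=z_{(-1)}x_{(m)}y+\sum_{j\ge0}\binom mj(x_{(j)}z)_{(m-1-j)}y
\]
holds both in $\OC$ and in $\B^0$, and $x_{(j)}z\in\ZZ$. Finally, the
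sections $z_{(-1)}d^ca$ span $\OC$ locally: their images span $\OI$, and they
include $\ZZ$ by \eqref{Q1}. So all pairs are good. \qed

\section{Non-degeneracy of the Poisson structure}\label{poisson}

\subsection{}
Write $\{a_\lambda b\}=\sum_{n\geq 0}\frac{\lambda^n}{n!}a_{\{n\}}b$. By (B),
$Z$ is a Poisson subalgebra of
\[
\pi=\pi_\hbar/\hbar\pi_\hbar=\CC[u_k^{(n)}:1\le k\le\ell,\ n\ge0],
\qquad u_k^{(n)}=\partial^nu_k .
\]
We choose the basis $u_k$ of $\mathfrak h$ so that
$\{u_j{}_\lambda u_k\}=\delta_{jk}\lambda$.

Let $K$ be the fraction field of $\pi$. The ring $K[\partial]$ of
differential operators is left and right Euclidean, so it has a skew field of
fractions. The formal adjoint $Q\mapsto Q^*$ extends to an anti-automorphism
of this skew field. The \emph{symbol} of $Q=\sum q_n\partial^n$ is
$Q(\lambda)=\sum q_n\lambda^n$, and the symbol of a product $QQ'$ is
$Q(\lambda+\partial)Q'(\lambda)$.

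\subsection{}{\scshape Proof of Proposition \ref{nondeg}.}
The space $\Omega^1(K)$ is a free $K[\partial]$-module on the $du_k$, and
\[
dS_i=\sum_kJ_{ik}\,du_k,\qquad
J_{ik}=\sum_n\frac{\partial S_i}{\partial u_k^{(n)}}\,\partial^n .
\]
The $\partial^nS_i$ are algebraically independent in $K$. As the
characteristic is zero, their differentials $\partial^ndS_i$ are linearly
independent over $K$. This says that the rows of the $\ell\times\ell$ matrix
$J$ are left independent over $K[\partial]$. So $J$ is invertible over the
skew field. The same then holds for its transposed adjoint $J^*$, and for
$H=J\,\partial\,J^*$.

The Leibniz rule gives $\{u_k{}_\lambda S_j\}=J_{jk}(\lambda)\lambda$. By
skew-symmetry, $\{S_j{}_\lambda u_k\}$ is the symbol of
$-(J_{jk}\partial)^*=\partial\,(J_{jk})^*$. Using the Leibniz rule again,
\[
\{S_j{}_\lambda S_i\}=\sum_kJ_{ik}(\lambda+\partial)\{S_j{}_\lambda u_k\}
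=H_{ij}(\lambda).
\]
Now write $\omega=\sum_iQ_i\,dS_i$ with $Q_i\in Z[\partial]$, and let $Q$ be
the row $(Q_i)$. Then
\[
\sum_{n\ge0}\frac{\lambda^n}{n!}\,\big\langle (S_j)_{\{n\}},\omega\big\rangle
=\sum_iQ_i(\lambda+\partial)H_{ij}(\lambda)=(QH)_j(\lambda).
\]
If the left side vanishes for all $j$, then $QH=0$, and so $Q=0$. \qed

\section{Computation of the character of $B^0$}\label{character}

\subsection{}
We begin with the vacuum block itself.

\begin{lem}\label{chD}
$\ch D^0=(\ch V)^2$.
\end{lem}

\begin{proof}
Write $\OO(G[[t]])=\bigoplus_{n\ge0}O_n$ for the grading by loop rotation.
The subspaces $O_{\le n}$ are stable under $\g[[t]]$, and $t\g[[t]]$ acts
trivially on the successive quotients. Inducing, we get an exhaustive
filtration of $D$ whose subquotients $\Ind O_n$ are direct sums of Weyl
modules. The generalized kernel of $C$ on $\Ind O_n$ is $V\otimes O_n^G$.
Taking the generalized kernel of a locally finite operator is exact, so
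\[
\ch D^0=\ch V\cdot\ch\OO(G[[t]])^G .
\]
The invariants are the functions on the kernel of $G[[t]]\to G$, which the
exponential map identifies with $t\g[[t]]$. Their character is
$\prod_{n\ge1}(1-q^n)^{-\dim\g}=\ch V$.
\end{proof}

\subsection{}
Let $\mathcal C$ be the category of graded $\gc\oplus\gc$-modules
$M=\bigoplus_{n\ge0}M_n$ with $\dim M_n<\infty$, such that both actions are
integrable and both operators $C$ are locally nilpotent. It is closed under
subquotients and contains $V\otimes V$. It contains $D^0$ by Lemma \ref{chD}
and \ref{mainsec}. The functor $\Psi^2$ is exact on $\mathcal C$ by (C), and
$\Psi^2(V\otimes V)=Z\otimes Z$ by (A).

\begin{lem}\label{chPsi}
For $M\in\mathcal C$ we have $\ch\Psi^2(M)=\ch M\cdot(\ch Z/\ch V)^2$.
\end{lem}

\begin{proof}
Suppose that $M$ lives in degrees $\ge n$. Then $M_n$ is killed by both
copies of $t\g[[t]]$. Both Casimir elements are therefore nilpotent on $M_n$,
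so $\g\oplus\g$ acts on it trivially. We obtain a morphism
\[
\phi_M:V\otimes V\otimes M_n\to M
\]
in $\mathcal C$, whose kernel and cokernel live in degrees $\ge n+1$.

Passing repeatedly to the cokernel gives an exhaustive increasing filtration
of $M$, indexed by $k\ge n$. Its $k$-th subquotient is a quotient of finitely
many copies of $V\otimes V$ shifted by $k$. By exactness, $\Psi^2(M)$ has
finite-dimensional graded pieces and lives in degrees $\geq n$. Thus the
difference $\epsilon(M)$ between the two sides of the asserted formula is
defined, and is divisible by $q^n$.

The function $\epsilon$ is additive in exact sequences and vanishes on shifts
of $V\otimes V$. Hence
\[
\epsilon(M)=\epsilon(\coker\phi_M)-\epsilon(\ker\phi_M).
\]
Iterating $k$ times writes $\epsilon(M)$ as a signed sum of values of
$\epsilon$ on modules living in degrees $\ge n+k$. So $\epsilon(M)$ is
divisible by every power of $q$, and is zero.
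\end{proof}

\subsection{}{\scshape Proof of Proposition \ref{size}.}
The two lemmas give $\ch B^0=(\ch Z)^2$.

Let $z\in Z$ be non-zero and homogeneous of degree $n$, and let
$M\subset D^0$ be the $\gc\oplus\gc$-submodule generated by the invariant
vector $l(z)$. It is a quotient of $V\otimes V$ shifted by $n$. So
$\Psi^2(M)_n$ is spanned by the class of $l(z)$, and this class is non-zero
by Lemma \ref{chPsi}. By exactness $\Psi^2(M)$ embeds in $B^0$, whence
$\iota(z)\ne0$. Since $\iota$ is graded, it is injective. This proves the
proposition, and with it Theorem \ref{main}. \qed

\end{document}
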